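# Tracy–Widom and sine limits for polynomially many nonintersecting random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baik and Suidan proved Tracy–Widom and sine-kernel limits for $k+1$ nonintersecting random walks whose steps have an exponential moment. They required the number of steps $N$ to exceed $(2k)^{8k^3}$. Under the same assumption on the steps, we show that $N\ge k^{14/3+\varepsilon}$ suffices at the edge, where we obtain the whole Airy line ensemble, and that $N\ge k^{6+\varepsilon}$ suffices in the bulk. For suitably spaced endpoints we also prove averaged bulk universality when $N\ge k(\log N)^C$. This last range is optimal up to the logarithm.

## 1. Introduction and results

Throughout, walks have i.i.d. steps with mean $0$, variance $1$, and a moment generating function that is finite near $0$. Nothing else is assumed about the steps. Paths are interpolated linearly.

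Baik and Suidan [BS] take $k+1$ walks with $N$ steps, rescale time to $[0,2]$ and space by $\sqrt{2/N}$, and start the walks at $(2i-k)/k$, $0\le i\le k$. The walks are conditioned not to intersect and to end within $h_k$ of their starting points. Call the resulting curves $\mathcal S_1>\dots>\mathcal S_{k+1}$.

### Previous results

Baik and Suidan prove the Tracy–Widom and sine-kernel limits at time $1$ when
$$h_k\le(2k)^{-2k^2},\qquad N\ge h_k^{-4(k+2)},\tag{1}$$
and they ask for the optimal scaling. To my knowledge, (1) has remained the best condition for this model with general steps.

The closest later result is due to Denisov, FitzGerald and Wachtel [DFW]. They prove convergence to the Airy line ensemble for $k=N^a$ continuous-time walks conditioned to stay ordered forever. They need $a<3/50$, that is, $N\ge k^{50/3+\varepsilon}$. They also assume a log-concave density or, more generally, a likelihood-ratio condition. Their conditioning differs from ours, so neither result formally contains the other.

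For exactly solvable steps, such as Bernoulli or geometric steps, determinantal formulas allow $N\asymp k$ [BKMM, DNV, GP].

### New results

**Theorem 1.** Fix $\varepsilon>0$. Let $k\to\infty$ with $N^{-1/4}\le h_k\le 1/(5k)$.

(i) If $N\ge k^{14/3+\varepsilon}$, then for each fixed $p$ the curves
$$\sqrt2\,k^{1/6}\big(\mathcal S_i(1+k^{-1/3}s)-\sqrt{2k}\big),\qquad i\le p,$$
converge jointly in law, locally uniformly in $s$, to $\mathcal A_i(s)-s^2$, where $\mathcal A$ is the Airy line ensemble. In particular, $\sqrt2k^{1/6}(\mathcal S_1(1)-\sqrt{2k})$ converges to the GUE Tracy–Widom law.

(ii) If $N\ge k^{6+\varepsilon}$, then for $\eta>0$,
$$\mathbb P\Big(|\mathcal S_i(1)|>\tfrac{\pi\eta}{\sqrt{2k}}\text{ for all }i\Big)\to\det\Big(1-\tfrac{\sin\pi(a-b)}{\pi(a-b)}\Big)_{L^2[-\eta,\eta]}.$$

Condition (1) implies these hypotheses, so Theorem 1 contains both main theorems of [BS].

We deduce Theorem 1 from a comparison theorem, stated in unscaled units. Put $L=\log N$ and $g_i(y)=y_i-y_{i+1}$. Consider $x,z\in\mathbb R^n$ and numbers $d,w$ with
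$$L^{C_0}\le w\le d/10,\qquad d\le\sqrt{N/n},\qquad g_i(x),g_i(z)\ge d,\qquad |x_i|,|z_i|\le nd,\tag{H}$$
where $C_0$ is a large absolute constant. We use three processes on $[0,N]$:

- $S$ consists of $n$ walks from $x$, conditioned on $S_1>\dots>S_n$ and on $|S_i(N)-z_i|\le w$ for all $i$.
- $B$ consists of $n$ nonintersecting Brownian bridges from $x$ to $z$.
- $Y$ consists of $n$ nonintersecting Brownian bridges from $0$ to $0$. Thus $Y(t)$ is a rescaled GUE spectrum.

The bulk and edge scales are $\delta_0=\sqrt{N/n}$ and $\rho=\sqrt N\,n^{-1/6}$.

**Theorem 2.** Let $n\to\infty$ under (H).

(a) Fix $p$ and $\varepsilon>0$. If $d\ge n^{4/3}N^\varepsilon$ and $w\ge n^{1/3}N^\varepsilon$, there is a coupling in which $\max_{i\le p}\|S_i-B_i\|_\infty/\rho\to0$ in probability.

(b) There is a coupling in which $\max_{i\le n}\|S_i-B_i\|_\infty\le w+nL^{C_0}$ with probability at least $1-L^{C_0}(n^2/d+n/w)$.

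(c) If $d=o(\delta_0)$, there is a coupling in which
$$\big(g_i(S(t))-g_i(Y(t))\big)/\delta_0\to0\quad\text{in probability},$$
where the label $i<n$ and the time $t\in[0,N]$ are chosen independently and uniformly. If also $d\ge nL^{C_0}$, then $t$ may be any deterministic time.

With $d=\delta_0$, part (a) applies when $N\ge n^{11/3+\varepsilon}$. Part (c) shows that averaged statistics of finitely many consecutive gaps have the same sine-process limits as for the GUE. Its hypotheses can be met once $N\ge nL^{2C_0+1}$. With the Baik–Suidan spacing they can be met once $N\ge k^{2+\varepsilon}$.

### Sharpness

The range in (c) is optimal up to logarithms. Simple random walks started on $2\mathbb Z$ have gaps at least $2$, so the conclusion fails for $N=O(n)$.

I do not claim that the exponents $14/3$ and $6$ are optimal. There is, however, an obstruction at $7/3$. Take simple random walks with $x=z$ centred and equally spaced, with spacing either $2j-1$ or $2j$. The conditioning imposes the same event on the steps in both cases, so the top walks differ by exactly $(n-1)/2$. This is not $o(\rho)$ when $N=O(n^{7/3})$. In that range, therefore, the limit in Theorem 1(i) cannot be stable under bounded changes of the unscaled spacing.

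### Method

As in [BS], we use the Komlós–Major–Tusnády (KMT) coupling. However, we never divide its error by the tiny probability of nonintersection. We apply it on short blocks and treat each failure as a relaxation of the constraints. By log-concavity, the logarithmic gain from a relaxation is at most linear, and the rarity of failures outweighs it.

A transport inequality, in the spirit of [T], then shows that most curves are close to Brownian ones. To reach the top curves, we condition on one good curve and repeat the argument above it.

## 2. Conventions and tools

We assume (H) with $n$ large, and put
$$\delta(t)^2=d^2+\frac{\min(t,N-t)}n,\qquad f=\frac nd+\frac1w .$$
Note that $\int_0^N\delta(t)^{-3}dt\le4n/d$.

We write $a\prec b$ if $|a|\le L^Cb$ for a constant $C$ not depending on $C_0$. A function $\varphi$ is *regular* if
$$|\varphi(t)-\varphi(s)|\prec\sqrt{|t-s|}\qquad\text{whenever }|t-s|\le\delta(t)^2 .$$
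When a regular function is given, later exponents may depend on its exponent. Otherwise they are absolute.

For paths we write $\|h\|^2=\sum_i\int h_i'^2$ and $\langle h,X\rangle=\sum_i\int h_i'\,dX_i$. We use three standard tools.

**(T1) Strong approximation [KMT].** The $m$-step walk $\xi$ can be coupled with Brownian motion $\beta$ so that
$$\mathbb P\big(\|\xi-\beta\|_\infty>C\log(m+1)+y\big)\le Ce^{-cy}.$$
Also, Doob's inequality gives $\mathbb E e^{s\|\xi\|_\infty/\sqrt m}\le Ce^{Cs^2}$ for $0\le s\le c\sqrt m$.

**(T2) Gaussian measures are log-concave [Bo].** Let $\gamma$ be the law of independent Brownian motions or bridges, and let $X$ have law $\gamma$ conditioned on a convex set $\mathcal K$. For $u$ in the Cameron–Martin space,
$$\gamma(\mathcal K-u)/\gamma(\mathcal K)=\mathbb E\exp\big(\langle u,X\rangle-\|u\|^2/2\big).\tag{2}$$
The left side is log-concave in $u$, so it is at most $e^{\mathbb E\langle u,X\rangle}$. Hence each centred increment of $X_i$ over $[s,t]$ is sub-Gaussian with variance parameter $t-s$.

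**(T3) Displacement convexity** ([M]; see [FSS] for Wiener space). Let $\mathcal H$ denote entropy relative to Wiener measure. Two laws $\mu_0,\mu_1$ of finite entropy admit a coupling $(X,W)$ with
$$\mathcal H\big(\text{law of }\tfrac12(X+W)\big)\le\tfrac12\mathcal H(\mu_0)+\tfrac12\mathcal H(\mu_1)-\tfrac18\mathbb E\|W-X\|^2 .$$

## 3. Brownian estimates

An *ensemble* is a family of Brownian bridges conditioned on $X_1>\dots>X_K>\varphi$. The *floor* $\varphi$ is continuous or $-\infty$, and we set $X_{K+1}=\varphi$. The endpoints are *spread* if, at both ends, all gaps are at least $d/2$ and all positions are at most $2nd$ in absolute value. A finite floor is included in both conditions.

Without a floor, coinciding endpoints are defined by taking limits. The Karlin–McGregor formula shows that the ensemble from $a$ to $0$ is distributed at time $t$ as the spectrum of
$$(1-t/N)\operatorname{diag}(a)+\sqrt{t(1-t/N)}\,G,\tag{3}$$
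where $G$ is GUE with density proportional to $e^{-\operatorname{tr}G^2/2}$.

The next lemma contains versions of the height monotonicity of Corwin and Hammond [CH] and the gap monotonicity of Aggarwal and Huang [AH].

**Lemma 3.**

(a) Raising the endpoints and floor raises an ensemble stochastically. If the endpoints and floors of two ensembles differ by at most a concave function $\ell\ge0$, they can be coupled with $|X_i-X_i'|\le\ell$ for all $i$.

(b) Let $X,X'$ have no floor, and match the curves of $X$ with a set of consecutive curves of $X'$. If each gap of $X$ is at least the matching gap of $X'$ at both ends, there is a coupling in which this holds at all times.

*Proof.* Use a grid of $q$ equally spaced times, and replace the conditioning by the weight $\exp(-q\sum_{i,t}g_i(X(t))_-^2)$. These measures converge weakly to the ensemble as $q\to\infty$. Their Langevin dynamics is ergodic and has Lipschitz drift
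$$\mathcal DX_i+\psi(g_i)-\psi(g_{i-1}).$$
Here $\mathcal D$ is a positive multiple of the discrete Laplacian in $t$, and $\psi(g)=2qg_-$ is nonnegative and nonincreasing. Drive matching curves by the same noise.

The drift of each coordinate is nondecreasing in all other coordinates, so the dynamics preserves order. Since $\mathcal D\ell\le0$, it also preserves $|X-X'|\le\ell$.

The gaps have drift $\mathcal Dg_i+2\psi(g_i)-\psi(g_{i-1})-\psi(g_{i+1})$. This is again nondecreasing in all other coordinates, and extra curves add only nonpositive terms. So the order of the gaps is preserved. Run the dynamics to equilibrium and let $q\to\infty$. ∎

**Lemma 4.** For an ensemble of $K\le n$ curves with spread endpoints and no floor,
$$\mathbb E\,g_i(X(t))^{-2}\le\frac C{\delta(t)^2},\qquad \mathbb E\operatorname*{osc}_{[s,t]}X_i\le C\sqrt{t-s}+CL\int_s^t\frac{du}{\delta(u)}.$$

*Proof.* By time reversal it suffices to consider times at most $N/2$. Let $V(y)=\sum_{i<j}\log(y_i-y_j)$ and $v=\nabla V$. Recall that
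$$|v|^2=-\operatorname{div}v=\sum_{i\ne j}(y_i-y_j)^{-2}.$$
Let $D$ be Dyson Brownian motion with $2n$ particles started at $a$, so that $dD=d\beta+v(D)\,ds$. Put $J(s)=\mathbb E|v(D(s))|^2$.

The vector $D(s)/\sqrt s$ is distributed as the spectrum of $\operatorname{diag}(a/\sqrt s)+G$. By (3) and Lemma 3(b), $sJ(s)$ is nondecreasing and is at most its GUE value. Integration by parts shows that this value is $\binom{2n}2$.

Itô's formula and the concavity of $V$ give, after localization,
$$\tfrac12\int_0^sJ\le v(a)\cdot\mathbb E\int_0^sv(D)\le|v(a)|\Big(s\int_0^sJ\Big)^{1/2}.$$
Thus $\int_0^sJ\le4s|v(a)|^2$. Since $\int_s^{2s}J\ge sJ(s)\log2$, we obtain
$$J(s)\le\min\big(12|v(a)|^2,\;2n^2/s\big).\tag{4}$$

Compare $X$ with $2n$ curves that start with spacing $d/2$ and end at $0$. Lemma 3(b) applies to at least $n$ different matchings. Averaging over $n$ of them and using (3) and (4) gives $\mathbb Eg_i^{-2}\le C\min(d^{-2},n/t)$. This is the first claim.

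By the Karlin–McGregor and Harish-Chandra–Itzykson–Zuber formulas, $X_i$ has drift
$$v_i(X)+\frac{\zeta_i-X_i}{N-t},$$
where $\zeta_i$ is a weighted average of $(U\operatorname{diag}(X(N))U^*)_{ii}$ over unitary $U$. In particular $|\zeta_i|\le2nd$. Lemma 3(a) and (3) give $\mathbb E|X_i(t)|\le C\sqrt{nN}$, so the second term has mean absolute value at most $C/\delta(t)$.

The first claim and the arithmetic–harmonic mean inequality give $\mathbb E|X_i-X_j|^{-1}\le C/(|i-j|\delta(t))$. Hence $\mathbb E|v_i(X)|\le CL/\delta(t)$, and the second claim follows. ∎

**Lemma 5.** Let $X$ be an ensemble of $K\le n$ curves with spread endpoints, whose floor is regular or absent.

(a) Each $\mathbb EX_i$ is regular. With probability at least $1-N^{-10}$,
$$|X_i(t)-X_i(s)|\prec1+\sqrt{|t-s|}\quad\text{for all $i$ and all }|t-s|\le\delta(t)^2.\tag{5}$$

(b) If $d\ge nN^\varepsilon$, then $\mathbb P(\min_tg_i(X(t))<1)\prec n/d$ for each $i\le K$.

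*Proof.* (a) Once the means are regular, (5) follows from (T2), chaining on unit intervals and a union bound. Without a floor, the means are regular by Lemma 4. Suppose now that there is a floor.

*Near the endpoints.* Fix $s\le Cd^2$. Let $X^0$ be the ensemble with the same endpoints and no floor. Regularity gives $\varphi(t)-\varphi(0)\prec\sqrt t+t/d$. Lemma 4, applied on the intervals $[0,2^js]\cap[0,N]$, gives
$$\mathbb E\sup_t\frac{|X_K^0(t)-X_K^0(0)|}{\sqrt s+t/\sqrt s}\prec1 .$$
So for $\ell(t)=L^C(\sqrt s+t/\sqrt s)$ with $C$ large, the event $\{X_K^0+\ell>\varphi\}$ has probability at least $1/2$.

By Lemma 3(a), $X$ lies stochastically between $X^0$ and the process $X^0+\ell$ conditioned on this event. Hence $\mathbb EX_i(s)-X_i(0)\prec\sqrt s$. By (T2) and time reversal,
$$\mathbb E\max_i|X_i(s)-X_i(0)|+\mathbb E\max_i|X_i(N-s)-X_i(N)|\prec\sqrt s.\tag{6}$$

*In the interior.* Put
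$$\sigma(t)^2=\frac{(t+nd^2)(N-t+nd^2)}{N+2nd^2},\qquad \tau(t)=\log\frac{t+nd^2}{N-t+nd^2}.$$
Then $\sigma$ is concave, $\sigma^2\asymp n\delta^2$, $\tau'=\sigma^{-2}$ and $|d\log\sigma/d\tau|\le1/2$. The range of $\tau$ has length $O(L)$.

For $0<a\le C/n$, define $t^{\pm a}$ by $\tau(t^{\pm a})=\tau(t)\pm a$. Then $t^a-t\asymp a\sigma(t)^2$. Set
$$(T_a\omega)(t)=\sigma(t)\,\omega(t^a)/\sigma(t^a).$$
Dividing by $\sigma$ and using $\tau$ as time turns Brownian bridges into bridges of a stationary Ornstein–Uhlenbeck process. Therefore $T_a$ maps ensembles on $[0^a,N]$ to ensembles on $[0,N^{-a}]$.

Summing increments from the nearer endpoint gives $\varphi(t)\prec n\delta(t)\asymp\sqrt n\,\sigma(t)$. Regularity then yields
$$T_a\varphi-\varphi\prec\sqrt a\,\sigma+a\sqrt n\,\sigma\prec\sqrt a\,\sigma.$$

Take two copies $X,X'$ of our ensemble, and condition on $X(N^{-a})$ and $X'(0^a)$. On $[0,N^{-a}]$, the boundary data of $X$ and $T_aX'$ differ by at most $\zeta\sigma$, where $\zeta$ is random and $\mathbb E\zeta\prec\sqrt a$ by (6). Lemma 3(a) now shows that $U_i=\mathbb EX_i/\sigma$ satisfies
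$$U_i(t^a)-U_i(t)\prec\sqrt a.$$
Summing $O(nL)$ such increments gives $U_i\prec\sqrt n$. Hence
$$\mathbb EX_i(t^a)-\mathbb EX_i(t)\prec\sqrt a\,\sigma(t)\asymp\sqrt{t^a-t},$$
which is regularity.

(b) Let $s=d^2/L^C$ with $C$ large. By (5), all gaps exceed $1$ on $[0,s]\cup[N-s,N]$, except with probability $N^{-10}$.

For $j\le i$, let $u_j$ be the trapezoid that vanishes at $0$ and $N$ and equals $1$ on $[s,N-s]$. For $j>i$, let $u_j=0$. By (2),
$$\mathbb P\big(g_i(X)\ge u_i\text{ on }[0,N]\big)=\mathbb Ee^{-\langle u,X\rangle-\|u\|^2/2}\ge1-\mathbb E\langle u,X\rangle-\|u\|^2/2 .$$
Part (a) gives $\mathbb E\langle u,X\rangle\prec n/\sqrt s\prec n/d$, and $\|u\|^2\le2n/s\prec n/d$. ∎

## 4. Strong approximation under the conditioning

We consider two cases.

- **(I)** $K=n$ and $\varphi=-\infty$.
- **(II)** $K<n$, the floor $\varphi$ is regular, $\varphi(0)=x_{K+1}$ and $|\varphi(N)-z_{K+1}|\le w$. Moreover $d\ge nN^\varepsilon$ and $w\ge N^\varepsilon$ for a fixed $\varepsilon>0$.

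We define three laws on $K$ paths started from $x_1,\dots,x_K$.

- $P^{K,\varphi}$ is the law of walks conditioned to stay ordered above $\varphi$ and to end within $w$ of $z_1,\dots,z_K$.
- $B^{K,\varphi}$ is the law of the ensemble with floor $\varphi$ that ends at $z_1,\dots,z_K$.
- For $0\le R\le w/2$, $Q=Q_R^{K,\varphi}$ is the law of Brownian motions conditioned to keep all gaps at least $R$, including the gap to $\varphi$, and to end within $w-R$ of $z_1,\dots,z_K$.

If $X\sim Q$, then given $X(N)$ the curves $X_i-(K+1-i)R$ form an ensemble with spread endpoints. So Section 3 applies to them. By Lemma 3(a), whether or not $\varphi$ is regular,
$$Q_R^{K,\varphi}\text{ and }B^{K,\varphi}\text{ can be coupled within uniform distance }w+2nR.\tag{7}$$

**Proposition 6.** In either case $P^{K,\varphi}$ is well defined, and there is $R\prec1$ with $R\le w/2$ such that the following holds for $S\sim P^{K,\varphi}$ and $X\sim Q$.

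(a) There is a coupling with $\mathbb P(\max_i\|S_i-X_i\|_\infty>R)\prec Kf$.

(b) There are deterministic partitions $\mathcal I_i$ of $[0,N]$ into intervals of length at most $\delta_0^2$, and a coupling with random $h_i,u_i,b_I$, such that
$$|S_i-X_i-h_i-u_i|\le R+b_I\quad\text{on each }I\in\mathcal I_i .$$
Here $h_i(0)=u_i(0)=0$, and $u_i$ is linear on $I$ with increment at most $b_I$ in absolute value. Each $b_I$ is either $0$ or at least $\sqrt{|I|}$. With $\kappa_i=\sum_{I\in\mathcal I_i}b_I/\sqrt{|I|}$,
$$\sum_{i\le K}\mathbb E\big(\|h_i\|^2+\kappa_i\big)\prec Kf.\tag{8}$$

*Proof.* Let $\gamma$ be the law of $K$ independent Brownian motions from $x_1,\dots,x_K$. We write $\Delta_I$ for the increment over $I$.

**Step 1: a linear bound for relaxed constraints.** Let $\theta=(u,b,c)$ range over the following finite-dimensional vector space. Each $u_i$ vanishes at $0$ and is linear between integers, each $b_i$ is constant between integers, and $c\in\mathbb R^K$.

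Let $\mathcal K(\theta)$ be the set of paths $\omega$ for which $y=\omega+u$ satisfies
$$y_i-y_{i+1}\ge R-b_i-b_{i+1},\qquad |y_i(N)-z_i|\le w-R+c_i\qquad(i\le K),$$
with $y_{K+1}=\varphi$ and $b_{K+1}=0$. Put $Z(\theta)=\gamma(\mathcal K(\theta))$. Thus $Q=\gamma(\,\cdot\mid\mathcal K(0))$.

The constraints are jointly convex in $(\theta,\omega)$, so $Z$ is log-concave. It is positive near $0$. Hence there is a linear functional $\Lambda$ such that
$$Z(\theta)\le Z(0)e^{\Lambda(\theta)}\qquad\text{for all }\theta.\tag{9}$$

For an integer interval $I$, let $\lambda_i(I)$ be the value of $\Lambda$ in the direction $b_i=1_I$. Let $\nu_i$ be its value in the direction $c_i=1$. Both are nonnegative, because $Z$ increases in these directions. By (2), the value of $\Lambda$ in the direction $u_i'=1_I/|I|$ is $\mathbb E_Q\Delta_IX_i/|I|$.

**Step 2: choice of blocks.** We claim that there is a fixed power $A\ge L$ of $L$, independent of $R$, and partitions $\mathcal I_i$ into integer intervals, called blocks, such that
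$$\lambda_i(I)\le|I|^{-1/2},\qquad \mathbb E_Q|\Delta_IX_i|\le A|I|^{1/2},\qquad \nu_i+\sum_{I\in\mathcal I_i}|I|^{-1/2}\le Af.\tag{10}$$

Start with a partition whose intervals near $t$ have length comparable to, and at most, $\delta(t)^2/L^2$. It satisfies $\sum|I|^{-1/2}\le CL^3\int\delta^{-3}\prec n/d$. By Lemma 5(a) and (T2), the middle bound in (10) holds for these intervals and all their subintervals.

In case (I), apply Lemma 4 and Markov's inequality. With probability at least $1/2$, the gaps adjacent to curve $i$ exceed $R+c'\delta(t)$ throughout $I$, for a small constant $c'$. Taking $b_i=-c'\delta(t)1_I$ in (9) gives $\lambda_i(I)\le C/\delta(t)\le|I|^{-1/2}$. We keep this partition. Summing over it gives
$$\lambda_i([0,N])\prec n/d.\tag{11}$$

In case (II), (11) follows from Lemma 5(b) by taking $b_i\equiv-1$ in (9). Bisect each interval, as evenly as possible, until $\lambda_i(I)\le|I|^{-1/2}$. By (11), all resulting lengths are at least $N^\varepsilon$. A new block $I$ with parent $I'$ satisfies $|I|^{-1/2}\le2\lambda_i(I')$. There are $O(L)$ generations, and the parents in one generation are disjoint. So still $\sum|I|^{-1/2}\prec n/d$.

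It remains to bound $\nu_i$. The estimates behind (11) hold for each fixed terminal point $y$ in the window. The same argument for bridges therefore shows that relaxing the constraints on curve $i$ by $s\ge0$ multiplies their probability by at most $\exp(sL^Cn/d)$.

Moving $y_i$ by $\pm s$ moves the $i$th free bridge by at most $s$. The Gaussian density of $y_i$ has logarithmic derivative $O(nd/N)=O(1/d)$. Hence the log-density of $X(N)$ under $Q$ is Lipschitz in each coordinate, with a constant $p_0\prec n/d$.

So $X_i(N)$ lies in the middle half of its window with probability at least $\frac12e^{-p_0w}$. Taking $c_i=-(w-R)/2$ in (9) gives $\nu_i\le C(1/w+p_0)\prec f$. This proves (10).

Now set
$$r=A^3,\qquad R=7r,\qquad F=A^6Kf.$$
Then $R\le w/2$, and every block has $\sqrt{|I|}\ge r^2$. In case (I) this holds by the choice of $C_0$, and in case (II) it holds for large $n$. Note that $F\ge1/N$ and that there are at most $N^2$ blocks in all.

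**Step 3: coupling the unconditioned walks.** On each block $I$, of length $m$, take an independent KMT pair $(\xi,\beta)$. The pieces $\xi$ are the increments of free walks $S$. Call the block *bad* if $\|\xi-\beta\|_\infty>r$. This has probability at most $e^{-cr}$.

Call a path $\omega$ on $[0,m]$ *tame* if $\|\omega\|_\infty\le2\sqrt m$ and $|\omega(m)|\le N^{-2}$. Tame paths have Wiener measure at least $N^{-3}$.

On a bad block, replace $\beta$ by an independent Brownian path conditioned to be tame. Give the block the *mark* $(a_I,b_I)$, where $a_I$ is the integer nearest to $\xi(m)$ and $b_I=\lceil2\|\xi\|_\infty+3\sqrt m\rceil$. Other blocks get the mark $(0,0)$. Let $u_i$ start at $0$ and be linear on each $I\in\mathcal I_i$, with increment $a_I$.

Define $W_i$ block by block, starting from $x_i$. Let $e$ be the integer nearest to $S_i-W_i-u_i$ at the start of the block. Give $W_i$ the increments $\beta(s)+es/m$, $0\le s\le m$. By induction, $|S_i-W_i-u_i|\le r+\frac12$ at all block ends. Thus $|e|\le2r$, and
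$$|S_i-W_i-u_i|\le3r+b_I\quad\text{on }I.\tag{12}$$

Adding $es/m$ to Brownian motion changes its law by the factor $\exp(e\omega(m)/m-e^2/2m)$. The product of these factors over all blocks lies between $e^{-\Gamma}$ and $e^\Gamma$, where
$$\Gamma(\omega)=\sum_i\sum_{I\in\mathcal I_i}\frac{2r|\Delta_I\omega_i|+2r^2}{|I|}.$$
By (10), $\mathbb E_Q\Gamma\le F/2$.

Let $\mathbf m$ be the collection of marks, and put $\kappa=\sum_i\kappa_i$. Give the zero mark weight $1$, and give any other mark $N^3$ times its probability. Let $q(\mathbf m)$ be the product of these weights over all blocks. Conditioning successively on the blocks gives
$$\operatorname{law}(W,\mathbf m)\le(e^\Gamma\gamma)\otimes q.\tag{13}$$
For one block, (T1) and Cauchy–Schwarz give
$$N^3\,\mathbb E\big[e^{3Ab_I/\sqrt m};\text{bad}\big]\le N^3e^{CA^2-cr/2}\le N^{-10}.$$
Therefore
$$\log\sum_{\mathbf m}q(\mathbf m)e^{3A\kappa}\le N^{-8}\le F.\tag{14}$$

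**Step 4: a lower bound.** Let $\mathcal E$ be the conditioning event in the definition of $P^{K,\varphi}$, and let $Z_S$ be its probability. We show that
$$Z_S\ge e^{-F}Z(0).\tag{15}$$

First we bound the law under $Q$ of the increment path $\omega$ of curve $i$ on one block $I$. Take a configuration in $\mathcal K(0)$ and replace $\omega$ by any tame path, keeping all other increments. The result lies in $\mathcal K(\theta)$ for the following $\theta$:

- $u_i'=\omega(m)1_I/m$ and $c_i=N^{-2}$;
- $b_i=2\|\omega\|_\infty+2\sqrt m$ on $I$, and $b_i=N^{-2}$ elsewhere;
- all other components are zero.

Thus $N^{-3}\gamma(\mathcal K(0)\mid\omega)\le Z(\theta)$. By (9) and (10), the density of $\omega$ under $Q$ relative to Wiener measure is at most $N^3\exp(3+3A\|\omega\|_\infty/\sqrt m)$. So for any function $0\le\chi\le1$,
$$\mathbb E_Q\chi(\omega)\le e^{CA^2}\big(\mathbb E\chi(\beta)\big)^{1/2}.\tag{16}$$

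Now run Step 3 in reverse. Sample $W\sim Q$. On each successive block, subtract $es/m$ from the increments of $W$ to obtain $\beta$, and sample $\xi$ from its KMT conditional law given $\beta$. Declare failure at the first bad block. Call the resulting law $Q'$.

Let $\chi_I(\beta)$ be the conditional probability that $I$ is bad given $\beta$. By Cameron–Martin and Cauchy–Schwarz, $\chi_I(\omega-es/m)$ has Wiener mean at most $Ce^{-cr/2}$ for each integer $|e|\le2r$. Apply (16) and sum over $e$ and over all blocks. This gives $Q'(\text{failure})\le N^{-10}$.

Let $\mu=e^{-\Gamma(W)}1_{\text{success}}\,Q'$. By Jensen's inequality, $\mu$ has mass at least $e^{-F}$. On success, (12) gives $\|S_i-W_i\|_\infty\le3r$, so $\mathcal E$ holds because $R=7r$. Since the product of the Cameron–Martin factors is at least $e^{-\Gamma}$,
$$Z(0)\cdot(S\text{-marginal of }\mu)\le\text{the law of the free walks restricted to }\mathcal E.\tag{17}$$
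Taking total masses proves (15).

**Step 5: an upper bound and transport.** Condition the construction of Step 3 on $\mathcal E$. Let $\pi$ be the resulting law of $\mathbf m$, and let $\mu_{\mathbf m}$ be the law of $W$ given $\mathbf m$. By (13),
$$\mathcal H(\mu_{\mathbf m})\le\mu_{\mathbf m}(\Gamma)-\log Z_S+\log\frac{q(\mathbf m)}{\pi(\mathbf m)}<\infty.\tag{18}$$

Let $\theta_{\mathbf m}$ consist of the functions $u_i$ of Step 3, together with $b_i=2R+b_I$ on each block and $c_i=2R$. By (12) and the bound at block ends, $\mu_{\mathbf m}$ is supported on $\mathcal K(\theta_{\mathbf m})$. By (10),
$$\Lambda(\theta_{\mathbf m})\le2A\kappa+2RAKf\le2A\kappa+F.$$

Couple $X\sim Q$ with $W\sim\mu_{\mathbf m}$ by (T3), and put $h=W-X$. The midpoint of $X$ and $W$ lies in $\mathcal K(\theta_{\mathbf m}/2)$. So the entropy of its law is at least
$$-\log Z(\theta_{\mathbf m}/2)\ge-\log Z(0)-\Lambda(\theta_{\mathbf m})/2.$$
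Since $\mathcal H(Q)=-\log Z(0)$, (T3) gives
$$\tfrac14\mathbb E_{\mathbf m}\|h\|^2\le\mathcal H(\mu_{\mathbf m})+\log Z(0)+2A\kappa+F.\tag{19}$$

On each block, $2r|\Delta_Ih_i|/m\le\frac18\int_Ih_i'^2+8r^2/m$. Summing and using (10) gives $\mu_{\mathbf m}(\Gamma)\le F+\frac18\mathbb E_{\mathbf m}\|h\|^2$. Combining this with (18) and (19),
$$\tfrac18\mathbb E_{\mathbf m}\|h\|^2+A\kappa+\log\frac{Z_S}{Z(0)}\le2F+\log\frac{q(\mathbf m)e^{3A\kappa}}{\pi(\mathbf m)}.$$
Average over $\pi$, and use Jensen's inequality and (14):
$$\tfrac18\mathbb E\|h\|^2+A\,\mathbb E\kappa+\log\frac{Z_S}{Z(0)}\le3F.\tag{20}$$

Glue $S$ and $X$ along $(W,\mathbf m)$. Then (12), (15) and (20) prove part (b).

For part (a), consider $\tilde\mu=e^{-F}(Z(0)/Z_S)\mu$. By (15), its $W$-marginal is at most $Q$. By (17), its $S$-marginal is at most $P^{K,\varphi}$. By (20), its mass is at least $e^{-5F}$. Extend $\tilde\mu$ to a coupling of these two laws. In that coupling the paths are within $3r$ with probability at least $1-5F$. ∎

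## 5. Proofs of the theorems

Theorem 2(b) follows from Proposition 6(a) and (7). For the other parts we use the coupling of Proposition 6(b), and write $T_i=\|h_i\|^2+\kappa_i$.

### Proof of Theorem 2(a)

Here $f\le2n^{-1/3}N^{-\varepsilon}$. The distance in (7) is at most $d$, which is $o(\rho)$. Put $\eta=\varepsilon/4$. Let $\Phi$ be any function of the top $p$ curves with $|\Phi|\le1$ and Lipschitz constant $1/\rho$ in the uniform norm.

We prove the following by induction on $j\ge2$. For each fixed regularity exponent,
$$P^{K,\varphi}(\Phi)-B^{K,\varphi}(\Phi)\to0,\tag{21}$$
uniformly in $\Phi$ and in pairs $(K,\varphi)$ of type (I) or (II) with $p\le K\le N^{j\eta}$.

Call a label $i$ *good* if $\mathbb ET_i\prec N^{2\eta}f$. Then $\mathbb ET_i=o(n^{-1/3})$. Since $\kappa_i$ is either $0$ or at least $1$, with probability tending to one we have $\kappa_i=0$ and $\|h_i\|=o(n^{-1/6})$. On that event,
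$$\|S_i-X_i\|_\infty\le\sqrt N\|h_i\|+R=o(\rho).\tag{22}$$

On the same event, $|S_i-X_i-h_i|\le R$ and $|h_i(t)-h_i(s)|\le\sqrt{|t-s|}$. Combine this with (5) and the linearity of $S_i$ between integers. It follows that $S_i$ is regular with probability tending to one, with an exponent that depends only on the exponent of $\varphi$.

If $K\le N^{2\eta}$, every label is good by (8). Then (21) follows from (22) and (7).

Now let $N^{2\eta}<K\le N^{j\eta}$. By (8), there is a deterministic good label $i$ with $p<i\le KN^{-\eta}$. Conditioning on the curves $i,\dots,K$ gives
$$P^{K,\varphi}(\Phi)=\mathbb E\,P^{i-1,S_i}(\Phi),\qquad Q(\Phi)=\mathbb E\,Q_R^{i-1,X_i}(\Phi).$$
With probability tending to one, the induction hypothesis applies to the floor $S_i$. Hence
$$P^{K,\varphi}(\Phi)=\mathbb EB^{i-1,S_i}(\Phi)+o(1)=\mathbb EB^{i-1,X_i}(\Phi)+o(1)=B^{K,\varphi}(\Phi)+o(1).$$
The second equality uses (22) and Lemma 3(a). The third uses (7) twice. This proves (21).

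Since $n\le N$, a bounded number of induction steps reaches $K=n$. So the bounded-Lipschitz distance between the top $p$ curves of $S/\rho$ and of $B/\rho$ tends to zero. Kantorovich–Rubinstein duality gives the required coupling. ∎

### Proof of Theorem 2(c)

We are in case (I). By (8) and (H),
$$n^{-1}\textstyle\sum_i\mathbb ET_i=o(n),\qquad R=o(\delta_0).\tag{23}$$
Fix a small $\eta>0$.

*Comparison of $X$ with $Y$.* By Lemma 3(b), we can couple them so that $g_i(X)\ge g_i(Y)$ everywhere. By Lemma 3(a), $|\mathbb EX_i(t)-\mathbb EY_i(t)|\le3nd$. The gaps telescope, so
$$\textstyle\sum_i\mathbb E|g_i(X(t))-g_i(Y(t))|\le6nd=o(n\delta_0).\tag{24}$$

Let $\eta n\le i\le(1-\eta)n$. By Lemma 3(b), $g_i(Y(t))$ is stochastically smaller than every gap of $\lfloor\eta n\rfloor$ nonintersecting bridges from $0$ to $0$. Averaging over those gaps gives $\mathbb Eg_i(Y(t))\le C_\eta\delta_0$. The law of this gap is log-concave, so its second moment is at most $C_\eta\delta_0^2$.

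By (24), $g_i(X(t))/\delta_0$ is therefore uniformly integrable when $i$ is uniform in this range, uniformly in $t$. It remains to compare the gaps of $S$ and $X$.

*Reduction to a one-sided bound.* Put $D=S-X$. Proposition 6(b) gives
$$\|D_i\|_\infty\le\sqrt N\|h_i\|+2\delta_0\kappa_i+R.$$
By (23), there are labels $i_1\in[\eta n,2\eta n]$ and $i_2\in[(1-2\eta)n,(1-\eta)n]$ for which this has mean $o(n\delta_0)$.

Now $\sum_{i_1\le i<i_2}g_i(D)=D_{i_1}-D_{i_2}$, and $|g|=g+2g_-$. So it suffices to prove that $\mathbb Eg_i(D(t))_-=o(\delta_0)$ on average over these labels and over $t$.

*Near-collisions.* Cut $[0,N]$ into $n$ cells of length $\delta_0^2$. Fix $M$, and group the cells into intervals $J$ of between $M$ and $2M$ cells. Since $g_i(S)>0$ at the time when $g_i(X)$ is smallest in $J$, for $t\in J$ we have
$$g_i(D(t))_-\le\min_Jg_i(X)+\operatorname*{osc}_JD_i+\operatorname*{osc}_JD_{i+1}.\tag{25}$$
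Moreover,
$$\operatorname*{osc}_JD_i\le\delta_0\Big(2M\int_Jh_i'^2\Big)^{1/2}+3\delta_0\sum_{I\in\mathcal I_i:\,I\cap J\ne\emptyset}\frac{b_I}{\sqrt{|I|}}+2R.$$
There are at least $n/(2M)$ intervals $J$, and each block meets at most two of them. By (23), the oscillation terms have average mean $o(\delta_0)$.

For the first term in (25), fix $a,\vartheta>0$ and condition on $X$ at the ends of all cells. The pieces of $X$ in different cells are then independent.

Suppose $g_i(X)\le a\delta_0$ at both ends of a cell. By Lemma 3(b), $g_i(X)-R$ is dominated there by the gap of a two-curve ensemble whose end gaps are $a\delta_0$. By scaling, that gap falls below $\vartheta\delta_0$ with a probability $q>0$ depending only on $a$ and $\vartheta$.

Since $\sum_i\mathbb Eg_i(X(t))\le Cn\delta_0$, the expected fraction of cells in $J$ that fail this supposition is at most $C/a$, on average over $i$. Hence, on average over $i$,
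$$\mathbb P\big(\min_Jg_i(X)>R+\vartheta\delta_0\big)\le C/a+(1-q)^{M/2}.$$
Let $n\to\infty$, then $M\to\infty$, $a\to\infty$ and $\vartheta\to0$. By uniform integrability, the average mean of the right side of (25), divided by $\delta_0$, tends to zero. Letting $\eta\to0$ proves the first assertion.

If $d\ge nL^{C_0}$, then (8) gives $n^{-1}\sum_i\mathbb ET_i=o(1)$. The argument then applies to each single interval $J$, so no time average is needed. ∎

### Proof of Theorem 1

In unscaled units we have $n=k+1$, $d=\sqrt{2N}/k$ and $w=h_k\sqrt{N/2}$, and $x=z$ is centred and equally spaced. In both parts (H) holds, and $w\ge nN^{\varepsilon'}$ for some $\varepsilon'>0$.

We use two known Brownian results.

- Proposition 2 of [BS] states that the bridges $B$ with these endpoints satisfy the one-point Tracy–Widom limit in (i) and the limit in (ii). It involves no condition on $N$.
- The bridges $Y$ satisfy the Airy line ensemble limit in (i) [CH].

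(ii) Here $d\ge n^2N^{\varepsilon'}$, after decreasing $\varepsilon'$ if necessary. By Theorem 2(b), all curves of $S$ are within $d=o(\delta_0)$ of those of $B$, with probability tending to one. The limiting gap probability is continuous in $\eta$, so (ii) follows.

(i) Here $d\ge n^{4/3}N^{\varepsilon'}$, again after decreasing $\varepsilon'$. By Theorem 2(a), it suffices to prove the statement for $B$.

The centre of mass of an ensemble without floor is a Brownian bridge independent of the gaps. By Lemma 3(b), we can therefore couple $B$ and $Y$ with equal centres of mass and with $g_i(B)\ge g_i(Y)$. Then $D=B(N/2)-Y(N/2)$ satisfies
$$D_1\ge\dots\ge D_n,\qquad D_1\ge0\ge D_n.$$
The variables $B_1(N/2)$ and $Y_1(N/2)$ are ordered and have the same limit law under the same scaling. Hence $D_1/\rho\to0$ in probability. By reflection symmetry the same argument applies to $D_n$, so $\max_i|D_i|/\rho\to0$ in probability.

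Keep the values at time $N/2$, and recouple each half of the time interval by Lemma 3(a). This gives
$$\max_i|B_i(t)-Y_i(t)|\le\max_i|D_i|+2|t-N/2|/\sqrt N .$$
For $|t-N/2|=O(Nn^{-1/3})$, the right side is $o(\rho)$ in probability. So $B$ has the same edge limit as $Y$. ∎
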